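\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scaling limits for critical inhomogeneous random graphs]{A short proof of the scaling limit for critical inhomogeneous random graphs with finite third moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Bell, Deka, Donderwinkel, Maniyar, Wang and Winter \cite{ABD} proved that, in the critical rank-1 inhomogeneous random graph with finite third moments, the sizes and weights of the components, ranked by either quantity, converge jointly in $\ell^2$ to a single Brownian limit. We give a short proof under the same hypotheses. A Chernoff bound for the exploration of one component shows that the vector of sizes lies within $\ell^2$-distance $\OP(n^{7/12})$ of the vector of weights. The result then follows from Aldous' limit theorem for the weights \cite{Aldous}, which the original proof also uses.
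\end{abstract}

\maketitle

\section{Introduction and main result}

The \emph{rank-1 inhomogeneous random graph}, also called the multiplicative or Norros--Reittu random graph, goes back to Aldous \cite{Aldous}. Its parameters are a weight sequence $\mathrm w=(w_1,\dots,w_n)\in(0,\infty)^n$ and a number $q>0$. The graph $\mathcal G(\mathrm w,q)$ has vertex set $[n]=\{1,\dots,n\}$, and each pair of distinct vertices $u,v$ is an edge, independently of all other pairs, with probability
\[
p_{uv}=1-e^{-qw_uw_v}.
\]
Write $\sigma_r=\sigma_r(\mathrm w)=\sum_v w_v^r$. A set $C\subseteq[n]$ has \emph{size} $|C|$ and \emph{weight} $w(C)=\sum_{v\in C}w_v$. We identify each component with its vertex set.

To place the graph in the critical window, take a weight sequence $\mathrm w=\mathrm w^{(n)}$ for each $n$, fix $\lambda\in\R$, and put
\[
t_n=1+\lambda n^{-1/3},\qquad G_n=\mathcal G(\mathrm w,\,t_n/\sigma_1)
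\]
whenever $t_n>0$.

\subsection{Our contributions}

Aldous found the scaling limit of the component weights of $G_n$. The main theorem of \cite{ABD} says that the component sizes have the same limit, jointly with the weights. Our contribution is a simpler proof of that theorem. Its hypotheses are the following, as $n\to\infty$.
\begin{enumerate}
\item \textbf{Maximal weight:}
\begin{equation}\label{eq:max}
\max_{v\in[n]}w_v=o(n^{1/3}).
\end{equation}
\item \textbf{Moments:} for some $\mu,\mu'\in(0,\infty)$,
\begin{equation}\label{eq:moments}
\frac{\sigma_1}{n}=\mu+o(n^{-1/3}),\qquad
\frac{\sigma_2}{n}=\mu+o(n^{-1/3}),\qquad
\frac{\sigma_3}{n}=\mu'+o(1).
\end{equation}
\end{enumerate}
Let $L_i$ be the $i$th largest component and $H_i$ the $i$th heaviest. Ties are broken by smallest vertex label, and both lists are padded with empty sets.

\begin{thm}[\cite{ABD}]\label{thm:main}
Under \eqref{eq:max} and \eqref{eq:moments}, the components of $G_n$ satisfy
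\[
\Big(n^{-2/3}\big(|L_i|,\,|H_i|,\,w(L_i),\,w(H_i)\big),\ i\ge1\Big)
\longrightarrow\big((\xi_i,\xi_i,\xi_i,\xi_i),\ i\ge1\big)
\]
in distribution in $\ell^2(\R^4)=(\ell^2)^4$, where $(\xi_i,i\ge1)$ is the random element of $\ell^2$ described below.
\end{thm}

\begin{cor}[\cite{ABD}]\label{cor:rank}
For each fixed $i\ge1$, we have $\mathbb P(L_i=H_i)\to1$.
\end{cor}

To describe the limit, let $B$ be a standard Brownian motion and set
\[
W(s)=\sqrt{\frac{\mu'}{\mu}}\,B(s)+\lambda s-\frac{\mu'}{2\mu^2}s^2,\qquad s\ge0.
\]
Then $\xi_1\ge\xi_2\ge\cdots$ are the lengths of the excursions of $W$ above its running infimum.

We obtain Theorem~\ref{thm:main} from the following estimate, which also supplies a rate for the agreement between sizes and weights.

\begin{prop}\label{prop:close}
Under \eqref{eq:max} and \eqref{eq:moments}, with the sum running over the components of $G_n$,
\[
\Delta:=\Big(\sum_C\big(|C|-w(C)\big)^2\Big)^{1/2}=\OP(n^{7/12}).
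\]
\end{prop}

\subsection{Relation to prior work}

Convergence of the component weights is due to Aldous \cite{Aldous}, and was extended beyond the Brownian regime by Aldous and Limic \cite{AL}. Convergence of the sizes was stated, under additional assumptions, by Bhamidi, van der Hofstad and van Leeuwaarden \cite{BHL10} and by Turova \cite{Turova}. The authors of \cite{ABD} identified an error in the use of size-biased point processes in both papers, and gave a new proof. They couple a size-biased and a weight-biased exploration of the whole graph, prove limit theorems for the exploration walk, its roots and its excursions, and show that no large component is found late. This gives convergence in the product topology. To reach $\ell^2$ they combine Aldous' point process criterion \cite[Proposition 15]{Aldous} with his theorem on weights \cite[Proposition 4]{Aldous}.

Of these ingredients we keep only the theorem on weights, which makes no assertion about numbers of vertices. The passage from weights to sizes is proved here from first principles. When a vertex $u$ is explored, the expected number of new vertices found is close to $w_u$. Hence the size of a component is a sum of Bernoulli variables whose conditional means add up to almost its weight. A Chernoff bound shows that the two differ by a small relative error, plus an additive error with bounded second moment. The relative errors are negligible because the rescaled weights are tight in $\ell^2$. The additive errors are negligible because there are at most $n$ components and $\sqrt n=o(n^{2/3})$. Components of all sizes are treated at once, and the order in which they would be discovered plays no role.

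The idea of comparing size and weight along an exploration is not new. The closest precedent we know is \cite{BHL12}, where single-cluster explorations and large deviation estimates are used to show that sizes and weights have the same limit in the product topology, for power-law weights. Broutin, Duquesne and Wang \cite[Theorem 2.8]{BDW} compare the two in a general regime, also in the product topology. Martingale estimates for sums of weights along an exploration appear in \cite{BSW}, under stronger moment assumptions, and in \cite[Section 3.8]{Dhara} for the configuration model. The recent enumerative approach of Hu and Sun \cite{HS} gives local point process limits for regular kernels, but not convergence of the ranked sequence. Both of our tools are classical: see \cite{Karp} for the exploration and \cite{Freedman} for the exponential supermartingale. What we add is the observation that a single such estimate, summed over starting vertices, gives the entire $\ell^2$ comparison.

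It is conjectured in \cite{ABD} that the $\ell^2$-convergence of the sizes extends to the regime of Aldous and Limic. In Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, the same estimate shows that this is true if isolated vertices are discarded, and gives a necessary and sufficient condition if they are kept.

\subsection{The exploration process}\label{sec:explore}

Consider $\mathcal G(\mathrm w,q)$ for arbitrary $\mathrm w$ and $q$. For a non-empty set $A\subseteq[n]$, let $C(A)$ be the union of the components that meet $A$. Outside the appendix, $A$ will be a single vertex.

Initially the vertices of $A$ are \emph{discovered} and no vertex is \emph{explored}. At step $k$, let $u_k$ be the smallest vertex that is discovered but unexplored, and let $U_k$ be the set of undiscovered vertices. Reveal which of the pairs $u_kz$, $z\in U_k$, are edges. The neighbours so found become discovered, and $u_k$ becomes explored. Let $X_k$ be the number of neighbours found, and put
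\[
m_k=\sum_{z\in U_k}p_{u_kz}.
\]
The process stops after $|C(A)|$ steps, having explored each vertex of $C(A)$ once. Set $X_k=m_k=0$ for $|C(A)|<k\le n$. Then
\begin{equation}\label{eq:count}
\sum_{k=1}^nX_k=|C(A)|-|A|.
\end{equation}
Let $\mathcal F_k$ be generated by the first $k$ steps. The variable $m_k$ is $\mathcal F_{k-1}$-measurable. No pair is revealed twice, so given $\mathcal F_{k-1}$, the variable $X_k$ is a sum of independent Bernoulli variables with total mean $m_k$.

\subsection{Connection to Aldous' theorem}

We use the following result.

\begin{thm}[{\cite[Proposition 4]{Aldous}}]\label{thm:aldous}
Let $\mathrm x=\mathrm x^{(n)}$ be weight sequences and $q'=q'_n$ positive numbers such that, for some $\tau\in\R$,
\[
\frac{\sigma_3(\mathrm x)}{\sigma_2(\mathrm x)^3}\to1,\qquad
q'-\frac1{\sigma_2(\mathrm x)}\to\tau,\qquad
\frac{\max_vx_v}{\sigma_2(\mathrm x)}\to0.
\]
Then the ranked component weights of $\mathcal G(\mathrm x,q')$ converge in distribution in $\ell^2$ to the ranked lengths of the excursions of $W_\tau(s)=B(s)+\tau s-s^2/2$ above its running infimum.
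\end{thm}

To apply it to $G_n$, we rescale as in \cite{ABD}. Let $\gamma=(\mu')^{1/3}/\mu$, $\mathrm x=\gamma n^{-2/3}\mathrm w$ and $q'=\gamma^{-2}n^{4/3}t_n/\sigma_1(\mathrm w)$. Then $\mathcal G(\mathrm x,q')$ has the same edge probabilities as $G_n$. By \eqref{eq:max} and \eqref{eq:moments},
\begin{gather*}
\sigma_2(\mathrm x)\sim\gamma^2\mu n^{-1/3},\qquad
\sigma_3(\mathrm x)\sim\gamma^3\mu'n^{-1},\qquad
\max_vx_v=o(n^{-1/3}),\\
q'\sigma_2(\mathrm x)=t_n\sigma_2(\mathrm w)/\sigma_1(\mathrm w)=1+\lambda n^{-1/3}+o(n^{-1/3}).
\end{gather*}
Since $\gamma^3\mu^3=\mu'$, the hypotheses hold with $\tau=\lambda/(\gamma^2\mu)$. By Brownian scaling, $(\gamma\mu W_\tau(\gamma s),s\ge0)$ has the law of $W$, so the ranked excursion lengths of $W_\tau$ have the law of $(\gamma\xi_i,i\ge1)$. Therefore
\begin{equation}\label{eq:weights}
\big(n^{-2/3}w(H_i),\ i\ge1\big)\longrightarrow(\xi_i,\ i\ge1)\quad\text{in distribution in }\ell^2.
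\end{equation}

\subsection{Notation}

We write $\|\cdot\|$ for the $\ell^2$-norm and $x_+=\max(x,0)$. The statement $Z_n=\OP(r_n)$ means that $(Z_n/r_n)$ is tight. Sums indexed by $C$ run over components. For the graph $\mathcal G(\mathrm w,q)$ we set
\[
a=q\sigma_1,\qquad b=q+\tfrac12q^2\sigma_2,\qquad M=\Big(\sum_Cw(C)^2\Big)^{1/2}.
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof rests on one lemma, which holds for all $\mathrm w$ and $q$ and is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:key}
For $\eps\in(0,1]$ and $C\subseteq[n]$, define
\[
Y_\eps(C)=\Big(\big||C|-aw(C)\big|-\eps aw(C)-bw(C)^2\Big)_+.
\]
Then in $\mathcal G(\mathrm w,q)$, for every non-empty $A\subseteq[n]$,
\[
\E\big[Y_\eps(C(A))^2\big]\le2e^{|A|}\eps^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Every component is $C(\{v\})$ for some vertex $v$, so the lemma gives
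\[
\E\sum_CY_\eps(C)^2\le\sum_{v\in[n]}\E\big[Y_\eps(C(\{v\}))^2\big]\le2en\eps^{-2}.
\]
By the definition of $Y_\eps$, each component satisfies
\[
\big||C|-w(C)\big|\le\big(|a-1|+\eps a\big)w(C)+bw(C)^2+Y_\eps(C).
\]
Taking $\ell^2$-norms over components and using $\sum_Cw(C)^4\le M^4$, we get
\[
\Delta\le\big(|a-1|+\eps a\big)M+bM^2+\Big(\sum_CY_\eps(C)^2\Big)^{1/2}.
\]
For $G_n$ we have $a=1+\lambda n^{-1/3}$, while $b=O(1/n)$ by \eqref{eq:moments} and $M=\OP(n^{2/3})$ by \eqref{eq:weights}. Take $\eps=n^{-1/12}$. The first term is then $\OP(n^{7/12})$, the second is $\OP(n^{1/3})$, and the third is $\OP(\sqrt n/\eps)=\OP(n^{7/12})$ by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $(H_i)$ and $(L_i)$ list all the components, so
\[
\big\|(|H_i|)_i-(w(H_i))_i\big\|=\big\|(|L_i|)_i-(w(L_i))_i\big\|=\Delta.
\]
The sequence $(|L_i|)_i$ is non-increasing, and $(w(H_i))_i$ is the non-increasing rearrangement of $(w(L_i))_i$. The rearrangement inequality gives $\sum_i|L_i|w(H_i)\ge\sum_i|L_i|w(L_i)$. Expanding the squares, we deduce that
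\[
\big\|(|L_i|)_i-(w(H_i))_i\big\|\le\big\|(|L_i|)_i-(w(L_i))_i\big\|=\Delta.
\]
Thus $(|L_i|)_i$, $(|H_i|)_i$ and $(w(L_i))_i$ all lie within distance $2\Delta$ of $(w(H_i))_i$. By Proposition~\ref{prop:close}, $n^{-2/3}\Delta\to0$ in probability. The joint convergence now follows from \eqref{eq:weights} and Slutsky's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The excursion lengths of $B$ above its infimum are the jumps of a stable subordinator. Almost surely they are therefore distinct, and infinitely many excursions end before any time $T>0$. By the Cameron--Martin theorem on each $[0,T]$, the same is true of $W$. Hence $\xi_1>\xi_2>\cdots>0$ almost surely. Theorem~\ref{thm:main} then shows that, with probability tending to $1$,
\[
w(H_{i+1})<w(L_i)<w(H_{i-1}),
\]
where $w(H_0):=\infty$. No component other than $H_i$ has weight in this range.
\end{proof}

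\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}

\begin{proof}
Run the exploration of Section~\ref{sec:explore} from $A$, and write $C=C(A)$ and $\Lambda=\sum_{k=1}^nm_k$. We compare $\Lambda$ first with the weight of $C$ and then with its size.

\emph{Step 1.} For $k\le|C|$ we have $[n]\setminus C\subseteq U_k\subseteq[n]$. Since $x-x^2/2\le1-e^{-x}\le x$ for $x\ge0$,
\[
aw_{u_k}\ge m_k\ge\sum_{z\notin C}p_{u_kz}
\ge aw_{u_k}-qw_{u_k}w(C)-\tfrac12q^2\sigma_2w_{u_k}^2.
\]
Summing over $k\le|C|$ and using $\sum_{u\in C}w_u^2\le w(C)^2$ gives
\begin{equation}\label{eq:comp}
aw(C)-bw(C)^2\le\Lambda\le aw(C).
\end{equation}

\emph{Step 2.} For $|\theta|\le1$ and $p\in[0,1]$ we have $1+p(e^\theta-1)\le1+p(\theta+\theta^2)\le e^{p(\theta+\theta^2)}$. Multiplying over the Bernoulli summands of $X_k$, we obtain
\[
\E\big[e^{\theta(X_k-m_k)-\theta^2m_k}\,\big|\,\mathcal F_{k-1}\big]\le1,\qquad k=1,\dots,n.
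\]
Successive conditioning and \eqref{eq:count} now yield
\[
\E\exp\big(\theta(|C|-\Lambda)-\theta^2\Lambda\big)\le e^{\theta|A|}\le e^{|A|}.
\]
Let $Z=\big||C|-\Lambda\big|-\eps\Lambda$. Adding the cases $\theta=\eps$ and $\theta=-\eps$ shows that $\E e^{\eps Z}\le2e^{|A|}$.

Finally, \eqref{eq:comp} implies that $Y_\eps(C)\le Z_+$. Since $(x_+)^2\le e^x$ for all real $x$,
\[
\eps^2\,\E\big[Y_\eps(C)^2\big]\le\E e^{\eps Z}\le2e^{|A|}.\qedhere
\]
\end{proof}

\appendix

\section{The Aldous--Limic regime}\label{app}

Now let $\mathrm w=\mathrm w^{(n)}$ be non-increasing weight sequences of arbitrary finite lengths $N=N_n$. Suppose that
\begin{equation}\label{eq:AL}
\sigma_2\to0,\qquad \frac{w_j}{\sigma_2}\to c_j\ \ (j\ge1),\qquad
\frac{\sigma_3}{\sigma_2^3}\to\kappa+\sum_jc_j^3<\infty,
\end{equation}
where either $\kappa>0$, or $\kappa=0$ and $\sum_jc_j^2=\infty$. Fix $t\in\R$ and let $q=1/\sigma_2+t$. By \cite[Proposition 7]{AL}, the ranked weights $(w(H_i),i\ge1)$ of $\mathcal G(\mathrm w,q)$ converge in distribution in $\ell^2$ to a random sequence $\zeta=(\zeta_i,i\ge1)$. The sizes are on the scale $a=q\sigma_1$, and we put $s(C)=a^{-1}|C|\mathbf 1_{\{|C|\ge2\}}$.

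\begin{prop}\label{prop:AL}
In this setting the following hold.
\begin{enumerate}
\item[(i)] The sequences $(s(L_i))_i$, $(s(H_i))_i$, $(w(L_i))_i$ and $(w(H_i))_i$ converge jointly in distribution in $\ell^2$ to $(\zeta,\zeta,\zeta,\zeta)$.
\item[(ii)] The sequence $(a^{-1}|L_i|)_i$ converges to $\zeta$ in distribution in $\ell^2$ if and only if $N=o(a^2)$.
\item[(iii)] If $\zeta$ is almost surely strictly decreasing, then $\mathbb P(L_i=H_i)\to1$ for each $i$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $q\to\infty$, $q\sigma_2\to1$ and $M=\OP(1)$. By Cauchy--Schwarz, $\sigma_1\ge\sigma_2^2/\sigma_3\to\infty$, so $b/a\to0$.

A component with at least two vertices equals $C(\{u,v\})$ for some edge $uv$. The set $C(\{u,v\})$ is determined by the pairs other than $uv$, so it is independent of whether $uv$ is an edge. Lemma~\ref{lem:key} therefore gives
\[
\E\sum_{C:|C|\ge2}Y_\eps(C)^2\le\sum_{u<v}p_{uv}\cdot2e^2\eps^{-2}\le\frac{e^2a^2}{q\eps^2}.
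\]
The squared weights of the isolated vertices sum to at most $\sigma_2$. With $\eps=q^{-1/4}$, it follows that
\[
\Big(\sum_C\big(s(C)-w(C)\big)^2\Big)^{1/2}
\le\sigma_2^{1/2}+\eps M+\frac baM^2+\OP(q^{-1/4})\longrightarrow0
\]
in probability. Since $(s(L_i))_i$ is non-increasing, (i) and (iii) follow as in Section~\ref{sec:proof}.

For (ii), let $I$ be the number of isolated vertices. The sequence $(a^{-1}|L_i|)_i$ is obtained from $(s(L_i))_i$ by changing $I$ zeros to $1/a$. As $I\le N$, the condition $N=o(a^2)$ is sufficient. Conversely, suppose the convergence holds and let $S=\sum_is(L_i)^2$. Then $S$ and $S+I/a^2$ have the same limit law, so $\E[e^{-S}(1-e^{-I/a^2})]\to0$. Since $S$ is tight, $I/a^2\to0$ in probability. Moreover $\E[N-I]\le\sum_{u\ne v}p_{uv}\le a^2/q=o(a^2)$. Hence $N=o(a^2)$.
\end{proof}

The condition in (ii) does not follow from \eqref{eq:AL}. Indeed, append $m$ vertices of weight $m^{-2}$ to $\mathrm w^{(n)}$. For fixed $n$, the changes in $\sigma_1,\sigma_2,\sigma_3$ vanish as $m\to\infty$. If $m=m_n$ grows fast enough, then \eqref{eq:AL} is preserved while $N/a^2\to\infty$.

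\begin{thebibliography}{99}
\bibitem{Freedman}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.} 1 (1973), 910--925.
\end{thebibliography}

\end{document}
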